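\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{defn}{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\la}{\lambda}
\newcommand{\half}{\frac12}
\newcommand{\CC}{\mathcal C}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\core}{core}
\DeclareMathOperator{\car}{car}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\diag}{diag}

\title[Determinants for Complex Reflection Groups]{Determinants of Representations of Complex Reflection Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ghosh and Spallone counted the irreducible representations of a finite irreducible Coxeter group with a given nontrivial determinant $\omega$. We treat the complex reflection groups $G(de,e,n)$, for all $d,e$ and $n\ge3$. For each prime $p$ we give closed formulas for the number of irreducible representations whose determinant has a given nontrivial $p$-part. This solves the problem exactly when $d$ is a power of $2$. For arbitrary $d$, the formulas are asymptotically correct when $\omega$ has prime power order, and the remaining $\omega$ occur much more rarely. Already for $G(3,1,n)$, no exact formula of the same kind holds for every nontrivial $\omega$.
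\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Macdonald \cite{Mac} read the power of a prime $p$ dividing the degree of a Specht module from a tower of $p$-cores, and so counted the degrees prime to $p$. Ayyer, Prasad and Spallone \cite{APS} used $2$-core towers to count the Specht modules of nontrivial determinant. Ghosh and Spallone \cite{GS} then found, for each irreducible finite Coxeter group and each multiplicative character $\omega\neq1$, the number of irreducible representations with determinant $\omega$. Less is known for complex reflection groups. The closest work is that of Amrutha and Geetha \cite{AG}. They computed the determinants for $(\Z/r\Z)\wr S_n$, and counted them when $r$ is an odd prime and $n<r$.

Our subject is the infinite family of Shephard and Todd. Fix $d,e\ge1$, put $r=de$, and let $n\ge3$. The group $W_n=G(r,e,n)$ consists of the monomial $n\times n$ matrices $g$ whose nonzero entries are $r$th roots of unity with product $\zeta(g)$ a $d$th root of unity. Let $\sgn(g)$ be the sign of the underlying permutation. The multiplicative characters of $W_n$ are $\zeta^c$ and $\zeta^c\sgn$, for $c\in\Z/d\Z$. Types $A$, $B$ and $D$ are the cases $(d,e)=(1,1)$, $(2,1)$ and $(1,2)$. Put
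\[
N_\omega(n)=\#\{\pi\in\Irr(W_n):\det\pi=\omega\}.
\]
A multiplicative character is the product of its $p$-parts, one for each prime $p$. When $\omega$ has $p$-power order, we also put
\[
N^p_\omega(n)=\#\{\pi\in\Irr(W_n):\text{the $p$-part of $\det\pi$ is $\omega$}\}.
\]

\begin{theorem}\label{exact}
Let $\omega\ne1$ have $p$-power order. For all $d,e$ and all $n\ge3$, the number $N^p_\omega(n)$ is given by the closed formulas of Theorems \ref{X} and \ref{Y}. In particular, if $d\in\{1,2,4,8,\dots\}$, these formulas give $N_\omega(n)$ for every $\omega\neq1$.
\end{theorem}

By Galois conjugation, $N_\omega(n)$ depends only on the group generated by $\omega$. The inequalities of \cite[Theorem 1]{GS} extend as follows.

\begin{theorem}\label{inequality}
Let $e=1$, and let $r\ge2$ be a power of $2$. Write $N_\omega$ for $N_\omega(n)$.
\begin{enumerate}
\item If $n$ is odd, then $N_\zeta=N_{\zeta\sgn}<N_{\zeta^2\sgn}\le N_{\zeta^4\sgn}\le\dots\le N_{\sgn}$.
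\item If $n$ is even, then $N_\zeta\le N_{\sgn}=N_{\zeta^2\sgn}=N_{\zeta^4\sgn}=\dots<N_{\zeta\sgn}$. The first inequality is an equality iff $r=2$.
\item If $n$ is large, then $N_\zeta<N_{\zeta^2}<N_{\zeta^4}<\dots<N_{\zeta^r}=N_1$. Moreover $N_{\sgn}<N_1$, and for $n$ even $N_{\zeta\sgn}<N_{\zeta^2}$.
\end{enumerate}
\end{theorem}

The identity $N_\zeta=N_{\sgn}$, for $r=2$ and $n$ even, was obtained in \cite{GS} by calculation, and the lack of a conceptual proof was noted there. We prove it with an involution.

When $d$ is not a power of $2$, the towers for different primes interact. The next theorem shows that the interaction is small.

\begin{theorem}\label{asymp}
Let $d,e$ be arbitrary, and let $n\to\infty$ through all integers.
\begin{enumerate}
\item If $\omega\neq1$ has $p$-power order, then $N_\omega(n)\sim N^p_\omega(n)$.
\item If the order of $\omega$ has at least two prime factors, then
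\[
\log N_\omega(n)\ll(\log n)^2\,\frac{\log\log\log n}{\log\log n}.
\]
Moreover $N_\omega(n)=o(N_{\omega'}(n))$ for each nontrivial $p$-part $\omega'$ of $\omega$.
\end{enumerate}
\end{theorem}

For comparison, in case (1) our formulas give $\log N_\omega(n)\gg(\log n)^2$ whenever a fixed positive proportion of the base $p$ digits of $n$ are nonzero.

One would like an exact formula for every $d$ and every $\omega\ne1$. The formulas of \cite{Mac}, \cite{APS}, \cite{GS} and Theorem \ref{exact} all have \emph{finite rank} in a prime base. Roughly, this means that the low digits of $n$ interact with the high digits through a bounded amount of linear data; see Definition \ref{rank}. No formula with this property exists in general.

\begin{theorem}\label{nogo}
Suppose $d$ has exactly one odd prime factor $\ell$, and let $\omega=\zeta^c\sgn$ with $\ell\nmid c$. Then $N_\omega$ does not have finite rank in any prime base.
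\end{theorem}

This applies to the groups $G(\ell,1,n)$ of \cite{AG}. It does not exclude formulas that use two bases at once, and the true size of $N_\omega(n)$ in Theorem \ref{asymp}(2) remains undetermined. We do not treat the groups of rank at most $2$, nor the exceptional groups, for which the problem is a finite calculation.

Section 2 fixes notation, and Section 3 reviews towers. In Section 4 we compute the determinants and prove Theorems \ref{exact} and \ref{inequality}. Section 5 compares the towers for two primes and proves Theorems \ref{asymp} and \ref{nogo}.

\section{Notation and Preliminaries}

Implied constants may depend on $d$, $e$ and other data declared fixed, but never on $n$.

\subsection{Digit Notation}

Fix a prime $p$. Write $n=\sum n_lp^l$ in base $p$, put $\nu(n)=\sum n_l$, and let $\ord$ be the $p$-adic valuation. We add the subscript $p$ when needed.

A \emph{weight vector} of $n$ is a sequence $w=(w_0,w_1,\dots)$ of nonnegative integers with $\sum w_lp^l=n$. Its number of carries is
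\[
\car(w)=\sum_{s\ge1}\Big\lfloor p^{-s}\sum_{l<s}w_lp^l\Big\rfloor=\frac{\sum w_l-\nu(n)}{p-1}.
\]
Let $j=j(w)$ be the least index with $w_j\ne0$. Then
\[
w^-=(p-1,\dots,p-1,\,w_j-1,\,w_{j+1},\dots)
\]
is a weight vector of $n-1$. Since $\nu(n-1)=\nu(n)-1+(p-1)\ord(n)$, the \emph{defect} $\delta(w)=\car(w^-)$ satisfies
\begin{equation}\label{defect}
\delta(w)=\car(w)-\ord(n)+j.
\end{equation}
The following is immediate from $\delta(w)=\car(w^-)$.

\begin{lemma}\label{weights}
Let $w$ be a weight vector of $n$, and let $k=\ord(n)$.
\begin{enumerate}
\item We have $w_l\le p(\delta(w)+1)$ for all $l$. At most $\delta(w)$ integers $s\ge1$ satisfy $\sum_{l<s}w_lp^l>p^s$.
\item The vectors of defect $0$ are $w^{(0)},\dots,w^{(k)}$. Here $w^{(k)}$ is the sequence of digits of $n$. For $j<k$, the vector $w^{(j)}$ is the sequence of digits of $n-p^{j+1}$, with the zero in position $j$ replaced by $p$.
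\end{enumerate}
\end{lemma}

\subsection{Partition Notation}

A partition $\alpha$ is encoded by placing beads at the integers $\alpha_i-i$, for $i\ge1$. The beads at positions $\ge0$ and the vacancies at positions $<0$ are called \emph{irregular}. Adding an \emph{$h$-hook}, that is, a rim hook of length $h$, moves a bead from some position $u$ to a vacancy at $u+h$. We call $u$ the \emph{start} of the hook. The new cells have contents $u+1,\dots,u+h$. The residue classes mod $Q$ are the \emph{$Q$-runners}, and $\core_Q\alpha$ is obtained by sliding all beads down their $Q$-runners as far as possible.

Let $\Lambda^r_n$ be the set of multipartitions $\la=(\la^0,\dots,\la^{r-1})$ of $n$. The notions above apply in each component. Write $C(\la)$ for the sum of the contents of all cells, and $f_\la$ for $n!$ divided by the product of all hook lengths.

\begin{lemma}\label{addhook}
Let $\la$ arise from a multipartition $\alpha$ by moving a bead from $-1-b$ to $a$, where $a,b\ge0$. Suppose these two positions lie on distinct $Q$-runners, neither containing an irregular position of $\alpha$. Then
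\[
|\core_Q\la|=|\core_Q\alpha|+\bar a+\bar b+1,
\]
where bars denote least nonnegative residues mod $Q$.
\end{lemma}

\begin{proof}
In $\core_Q\alpha$, the last bead on the first runner is at $-1-\bar b$, and the first vacancy on the second is at $\bar a$. Moving that bead to that vacancy gives $\core_Q\la$.
\end{proof}

\subsection{Two Results from Transcendence Theory}

These are needed only for Theorem \ref{asymp}. Let $p\neq q$ be fixed primes. Stewart \cite[Theorem 1]{Stewart} proved that for all large $N$,
\begin{equation}\label{stewart}
\nu_p(N)+\nu_q(N)\gg\frac{\log\log N}{\log\log\log N}.
\end{equation}
Baker's theory, in the form of \cite[Corollary 2.3]{Matveev}, gives a constant $C_0=C_0(p,q)$ such that
\begin{equation}\label{baker}
\Big|\frac{p^L}{Aq^\sigma}-1\Big|\ge\exp\big(-C_0\log(2A)\log(L+\sigma)\big)
\end{equation}
for all positive integers $A,L,\sigma$.

\section{Towers of Multipartitions}

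We recall what we need from \cite{Mac} and \cite{Olsson}. Fix a prime $p$. For $0\le\epsilon<p$, the runner $\epsilon+p\Z$ of a partition $\alpha$ is, after a translation, the bead sequence of a partition. The \emph{tower} of $\alpha$ is the $p$-ary tree whose root is labeled $\core_p\alpha$, and whose $\epsilon$th subtree is the tower of that partition.

The tower of $\la\in\Lambda^r_n$ is the forest formed by the towers of its components. Its row $l$ has $rp^l$ nodes. Let $w_l(\la)$ be the number of cells in the labels of row $l$. Then $w(\la)$ is a weight vector of $n$, and we write $\Lambda^r(w)$ for the set of $\la$ with $w(\la)=w$. The following facts hold.

\begin{enumerate}
\item[(T1)] Every finitely supported labeling by $p$-cores is the tower of a unique multipartition. The generating function of $p$-cores is $\CC(z)=P(z)/P(z^p)^p$, where $P(z)=\prod_{i\ge1}(1-z^i)^{-1}$.
\item[(T2)] A cell in row $l$ of tree $i$ contributes $p^l$ to $|\la^i|$. Erasing rows $s,s+1,\dots$ gives the tower of $\core_{p^s}\la$.
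\item[(T3)] One can build $\la$ from the empty multipartition by adding $w_0$ cells, then $w_1$ $p$-hooks, then $w_2$ $p^2$-hooks, and so on. For $l\ge1$, the number of these $p^l$-hooks with start $\equiv\epsilon\bmod p$ is the number of cells of row $l$ in the $\epsilon$th subtrees. Erasing a label $(1)$ from the last nonempty row $L$ removes a $p^L$-hook.
\item[(T4)] We have $\ord(f_\la)=\car(w(\la))$. By \eqref{defect}, $\ord(f_\la/n)=\delta-j$.
\end{enumerate}

Put
\[
P_l(i)=[z^i]P(z)^{rp^l},\qquad A_p(n)=\prod_{l\ge0}P_l(n_l).
\]
Row $l$ can be filled with $i$ cells in at least $\binom{rp^l}{i}$ and at most $P_l(i)$ ways. The upper bound is attained when $i<p$. Thus $A_p(n)$ counts the $\la\in\Lambda^r_n$ with $p\nmid f_\la$, as in \cite{Mac} and \cite{AG}. For bounded $i$ we have $P_l(i)\asymp p^{li}$. Note that $A_2(n)=\prod_{n_l=1}r2^l$.

When $p=2$, a cell below row $0$ is called \emph{left} or \emph{right} according as it lies in a subtree with $\epsilon=0$ or $\epsilon=1$.

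\section{Type $G(de,e,n)$: Imprimitive Reflection Groups}

\subsection{Irreducible Representations}

See \cite{Stembridge} for the following. The irreducible representations of $G(r,1,n)$ are the $\rho_\la$ with $\la\in\Lambda^r_n$. Here $\rho_\la$ is induced from $\prod_iG(r,1,|\la^i|)$, where the $i$th factor acts through the Specht module of $\la^i$ twisted by $\zeta^i$. Its degree is $f_\la$, and tensoring with $\zeta$ shifts the components cyclically.

The shift by $d$ generates a group of order $e$. Let $m=m(\la)$ be the order of the stabilizer of $\la$ in this group. Then $\la=(\theta,\dots,\theta)$ with $\theta\in\Lambda^{r/m}_{n/m}$, and $w(\la)=m\,w(\theta)$. The restriction of $\rho_\la$ to $W_n$ is a sum of $m$ distinct irreducibles, conjugate under $G(r,1,n)$. We say that they \emph{lie under} $\la$. Each $\pi\in\Irr(W_n)$ lies under exactly one orbit, which has size $e/m$. So we may count $\Irr(W_n)$ by counting multipartitions with weight $m(\la)^2/e$.

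\subsection{The Determinant}

Put
\[
\gamma(\la)=\binom n2-C(\la),\qquad g_\la=\frac{f_\la\,\gamma(\la)}{n(n-1)}.
\]
For $e=1$, an equivalent form of the next proposition is in \cite{AG}. For $r=1$, see \cite[Exercise 7.55]{Stanley}.

\begin{proposition}\label{det}
If $\pi$ lies under $\la$, then $\det\pi=\zeta^x\sgn^y$, where
\[
x=\frac{f_\la}{n}\sum_{0\le i<r/m}i\,|\la^i|,\qquad y=\frac{g_\la}{m}.
\]
\end{proposition}

\begin{proof}
The group $W_n$ is generated by the conjugates of $s_1=(12)$ and $\tau=\diag(e^{2\pi\sqrt{-1}/d},1,\dots,1)$. Its cosets in $G(r,1,n)$ are represented by diagonal matrices differing from the identity only in the third entry. These commute with $s_1$ and $\tau$. So the $m$ constituents have isomorphic restrictions to $\langle s_1\rangle$, and also to $\langle\tau\rangle$.

The restriction of $\rho_\la$ to the first diagonal factor contains $\zeta^i$ with multiplicity $f_\la|\la^i|/n$. These multiplicities have period $r/m$, which is a multiple of $d$. This gives $x$.

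For a partition $\alpha$, Frobenius's formula reads $\binom{|\alpha|}2\chi_\alpha(s_1)=f_\alpha C(\alpha)$. Inducing gives $\binom n2\chi_\la(s_1)=f_\la C(\la)$. So $-1$ has multiplicity $g_\la$ as an eigenvalue of $\rho_\la(s_1)$, and this gives $y$.
\end{proof}

Fix $p$ and put $D=p^{\ord(d)}$. Define
\[
S(\theta)=p^{-j}\sum_i i\,|\theta^i|.
\]
A cell in row $l$ of tree $i$ contributes $ip^{l-j}$ to $S(\theta)$. With $\delta=\delta(w(\la))$, fact (T4) gives
\begin{equation}\label{ordx}
\ord(x)=\delta+\ord S(\theta).
\end{equation}

\begin{lemma}\label{galois}
Among the $\la$ with given $w(\la)$, $m(\la)$ and $g_\la$, two residues mod $D$ of the same valuation occur equally often as $x$.
\end{lemma}

\begin{proof}
Relabeling the components by $i\mapsto ui$, with $u\in(\Z/r\Z)^\times$, preserves these data and multiplies $x$ by $u$ mod $d$.
\end{proof}

Let $X(c)$ be the number of $\pi\in\Irr(W_n)$ with $x\equiv c\bmod D$. For $p=2$, let $Y(c)$ be the number of these with $y$ odd. For characters of $p$-power order we then have
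\begin{equation}\label{dictionary}
N^p_{\zeta^c}=X(c)\quad(p\text{ odd}),\qquad N^2_{\zeta^c\sgn}=Y(c),\qquad N^2_{\zeta^c}=X(c)-Y(c).
\end{equation}
So we must compute $X(c)$ for $c\not\equiv0\bmod D$, and $Y(c)$ for all $c$.

\subsection{The Parity of $y$}

In this subsection $p=2$. Suppose $\la$ is built from hooks of lengths $h_a$ and starts $u_a$. Summing contents gives
\begin{equation}\label{gamma}
\gamma(\la)=\sum_{a<b}h_ah_b-\sum_ah_a(u_a+1).
\end{equation}
We apply this to the hooks of (T3). Since $2$-cores have content sum $0$, we get in particular
\begin{equation}\label{gamma0}
\gamma(\la)\equiv\gamma(\core_2\la)=\binom{w_0}2\bmod2.
\end{equation}
The case $r=1$ of the next proposition is \cite[Theorem 6]{APS}, where towers and content sums are likewise combined.

\begin{proposition}\label{chiral}
Let $w=w(\la)$. Then $g_\la$ is odd iff one of the following holds.
\begin{enumerate}
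\item $n$ is even, $\delta(w)=0$, and either $j=0$ or row $j$ has an odd number of left cells.
\item $n$ is odd, $w_0=1$, the vector $w'=(0,w_1,w_2,\dots)$ has defect $0$, and row $j'=j(w')$ has an odd number of right cells.
\item $n$ is odd, $w_0=3$, and $w_l\le1$ for all $l\ge1$.
\end{enumerate}
With $k=\ord(n-1)$, we have $\delta(w)=k-j'$ in case (2) and $\delta(w)=k$ in case (3).
\end{proposition}

\begin{proof}
Let $n$ be even, so that $\ord(g_\la)=\delta-j+\ord\gamma(\la)$. If $j\ge1$, then by \eqref{gamma}, $\gamma(\la)$ is congruent mod $2^{j+1}$ to $2^j$ times the number of left cells in row $j$. If $j=0$ and $\delta=0$, then $w_0=2$, and $\gamma(\la)$ is odd by \eqref{gamma0}. This gives (1).

Let $n$ be odd. Then $\delta=\car(w)$ and $\ord(g_\la)=\delta-k+\ord\gamma(\la)$. Suppose $w_0=1$. Then $\delta=\car(w')$, so $\delta-k=\delta(w')-j'$ by \eqref{defect}. The single $1$-hook has start $-1$. Hence $\gamma(\la)=\sum h_ah_b-\sum h_au_a$, summed over the other hooks. This is congruent mod $2^{j'+1}$ to $2^{j'}$ times the number of right cells in row $j'$, which gives (2).

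Finally suppose $w_0\ge3$. Since $k=\nu(n-2)-\nu(n)+2$, we have $\delta-k=\car(w_0-2,w_1,w_2,\dots)$. This vanishes exactly in case (3), and then $\gamma(\la)$ is odd by \eqref{gamma0}.
\end{proof}

\begin{proposition}\label{split}
Suppose $m=m(\la)>1$. Then $y$ is odd iff one of the following holds.
\begin{enumerate}
\item $m=2$, $n=2^k$, and the tower of $\theta$ has a single cell, in row $k-1$, which is right if $k=2$ and left if $k>2$.
\item $m=2$, $n=2^k+2$ with $k\ge2$, and the tower of $\theta$ has just two cells, in rows $0$ and $k-1$.
\item $m=n\in\{3,4\}$.
\end{enumerate}
The integer $g_\la$ is odd only if $m=n=3$.
\end{proposition}

\begin{proof}
Every $w_l$ is divisible by $m$. If $m$ is odd, then $y\equiv g_\la\bmod 2$, and Proposition \ref{chiral} leaves only $m=n=3$.

Let $m$ be even, so that $g_\la=my$ is even. Put $N=n/m$. Then
\[
\ord(y)=\delta-j+\ord(\gamma^*),\quad\text{where}\quad\gamma^*=\frac{\gamma(\la)}m=\gamma(\theta)+\frac{(m-1)N^2}2.
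\]

If $N$ is even, then $\ord(\gamma^*)\ge j$ by \eqref{gamma}, so $y$ can be odd only if $\delta=0$. By Lemma \ref{weights}, the only nonzero entry of $w$ is then $w_j=2$. So $m=2$, and $\theta$ is a single hook of length $2^j\geq2$. If its start is $u$, then $\gamma^*=2^{2j-1}-2^j(u+1)$. This gives (1).

If $N$ is odd, then $j=0$ and $\ord(\gamma^*)=-1$. So $y$ is odd iff $(w_0-1,w_1,\dots)$ has exactly one carry. All $w_l$ are even, and $w_0$ is an odd multiple of $m$. So either $w=(4,0,0,\dots)$ and $m=4$, or $w$ has exactly two nonzero entries, both equal to $2$.
\end{proof}

\subsection{An Involution}

\begin{proposition}
Let $(d,e)=(2,1)$, and let $n$ be even. In the $2$-core tower, exchange the left subtree of tree $0$ with the right subtree of tree $1$. This involution interchanges the parities of $x$ and $y$. Hence it matches the bipartitions of determinant $\zeta$ with those of determinant $\sgn$.
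\end{proposition}

\begin{proof}
The involution preserves $w$. We use \eqref{ordx} and Proposition \ref{chiral}. If $\delta>0$, then $x$ and $y$ are both even. If $\delta=j=0$, both are odd. Otherwise let $z_{i\epsilon}$ be the number of cells of row $j$ in the $\epsilon$th subtree of tree $i$. Then $x\equiv z_{10}+z_{11}$ and $y\equiv z_{10}+z_{00}$ mod $2$, and the involution exchanges $z_{00}$ with $z_{11}$.
\end{proof}

\subsection{Counting with Fixed Weights}

Let $p$ be any prime again, and put $\CC_u(z)=\prod_{\eta^{p^u}=1}\CC(\eta z)$. Let $\varphi$ be Euler's function. For $s\ge0$ and $R$ divisible by $p^s$, define
\[
K_s(R,w)=p^{-s}\sum_{u=0}^s\varphi(p^u)\prod_{l\ge j}[z^{w_l}]\,\CC_{u_l}(z)^{Rp^{l-u_l}},
\]
where $u_l=\max(u+j-l,0)$. The $l$th factor is a polynomial in $Rp^l$ whose coefficients depend only on $p$, $u_l$ and $w_l$. Put $E_s=K_s-K_{s+1}$ for $s\ge0$, and $E_s=0$ for $s<0$.

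\begin{lemma}\label{E}
If $s\ge0$ and $p^{s+1}\mid R$, then $E_s(R,w)$ is the number of $\theta\in\Lambda^R(w)$ with $\ord S(\theta)=s$.
\end{lemma}

\begin{proof}
Let $\eta$ be a root of unity whose order $p^u$ divides $R$. By (T1),
\[
\sum_{\theta\in\Lambda^R(w)}\eta^{S(\theta)}=\prod_{l\ge j}[z^{w_l}]\prod_{i=0}^{R-1}\CC(\eta^{ip^{l-j}}z)^{p^l}.
\]
Since $\eta^{p^{l-j}}$ has order $p^{u_l}$, the inner product is $\CC_{u_l}(z)^{Rp^{l-u_l}}$. Averaging over the $p^s$th roots of unity shows that $K_s(R,w)$ counts the $\theta$ with $p^s\mid S(\theta)$.
\end{proof}

\subsection{Final Count}

\begin{theorem}\label{X}
Suppose $t=\ord(c)<\ord(d)$. Then
\[
X(c)=\frac1{e\,\varphi(D/p^t)}\sum_{mm'\mid\gcd(e,n)}m^2\mu(m')\sum_wE_{t-\delta(mm'w)-\ord(m')}\Big(\frac r{mm'},w\Big).
\]
Here $\mu$ is the M\"obius function, and $w$ runs over the weight vectors of $n/mm'$.
\end{theorem}

Only vectors with $\delta(mm'w)\le t$ contribute. Each such $mm'w$ arises from some $w^{(j)}$ by at most $t$ \emph{exchanges}, where an exchange replaces one unit in a row by $p$ units in the preceding row. So the formula is a sum of $O((\log n)^{t+1})$ products over the digit positions of $n$.

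\begin{proof}
By Lemma \ref{galois}, $\varphi(D/p^t)X(c)$ is the number of $\pi$ with $\ord(x)=t$. For any divisor $m$ of $m(\la)$, let $x_m(\la)$ be the expression for $x$ in Proposition \ref{det}. By M\"obius inversion, this number is
\[
\frac1e\sum_{mm'\mid e}m^2\mu(m')\,\#\{\la: mm'\mid m(\la),\ \ord(x_m(\la))=t\}.
\]
The $\la$ with $mm'\mid m(\la)$ are the $mm'$-fold repetitions of the elements $\theta$ of $\Lambda^{r/mm'}_{n/mm'}$. The integers $f_\la|\la^i|/n$ then have period $r/mm'$, a multiple of $d$. So $x_m\equiv m'x_{mm'}\bmod d$. As $t<\ord(d)$, the condition $\ord(x_m)=t$ becomes
\[
\ord(m')+\delta(mm'w(\theta))+\ord S(\theta)=t.
\]
Now apply Lemma \ref{E}.
\end{proof}

\begin{corollary}\label{unit}
Let $e=1$, $p\mid r$, $p\nmid c$ and $k=\ord(n)$. Then
\[
X(c)=\frac1D\Big(A_p(n)+\sum_{j=0}^{k-1}\big(P_j(p)-(p+1)rp^{j-1}\big)A_p(n-p^{j+1})\Big).
\]
\end{corollary}

\begin{proof}
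Only the vectors $w^{(j)}$ contribute. Put $R=rp^j$. The term of $w^{(j)}$ is $1/D$ times the number of fillings of the rows $l>j$, times
\[
[z^{w_j}]\big(\CC(z)^R-\CC_1(z)^{R/p}\big).
\]
From $\prod_{\eta^p=1}P(\eta z)=P(z^p)^{p+1}/P(z^{p^2})$ we get $\CC_1(z)=P(z^p)^{p+1-p^2}/P(z^{p^2})$. For $j=k$ the coefficient is therefore $P_k(n_k)$. For $j<k$ it is $P_j(p)-pR-(p+1-p^2)R/p$.
\end{proof}

Now let $p=2$. Let $n'$ be the even member of $\{n-1,n\}$, and let $k=\ord(n')$. Put
\[
B_k=\tfrac12A_2(n'),\qquad B_j=r^24^{j-1}A_2(n'-2^{j+1})\quad(1\le j<k).
\]
Let $U_t$ be the uniform distribution on the subgroup $H=2^t(\Z/D\Z)$, evaluated at $c$. Thus $U_t=1/|H|$ if $c\in H$, and $U_t=0$ otherwise.

\begin{theorem}\label{Y}
If $n$ is even, then
\[
Y(c)=\frac1e\Big(\sum_{j=1}^kB_jU_0+\frac r2A_2(n-2)(rU_0-U_1)\Big)+\Sigma.
\]
If $n$ is odd, then
\[
Y(c)=\frac1e\Big(r\sum_{j=1}^kB_jU_{k-j}+\Big(r+\binom r3\Big)A_2(n-3)U_k\Big)+\Sigma.
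\]
Here $\Sigma$ is the sum of those of the following terms that apply:
\[
\begin{array}{ll}
\half dn\,U_0&\text{if $e$ is even and $n$ is a power of $2$,}\\[2pt]
\half dr(n-2)\,U_1&\text{if $e$ is even and $n-2\ge4$ is a power of $2$,}\\[2pt]
4d\,U_1&\text{if $4\mid e$ and $n=4$,}\\[2pt]
\frac83d\,U_1&\text{if $3\mid e$ and $n=3$.}
\end{array}
\]
\end{theorem}

\begin{proof}
By \eqref{ordx} and Lemma \ref{galois}, we may replace $x$ by $2^\delta S$, provided that the resulting distribution mod $D$ is a combination of the $U_t$. We first count the $\la$ with $g_\la$ odd as though each had $m=1$, and so weight $1/e$.

{\bf Case $n$ even:} Here $w=w^{(j)}$ and $\delta=0$. For $j\ge1$, row $j$ must have exactly one left cell, and also one right cell if $j<k$. There are $B_j$ such towers. The left cell can be moved to the corresponding node of any tree, so $S$ is uniformly distributed. This gives $B_jU_0$.

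For $j=0$, row $0$ has single cells in two distinct trees $i,i'$, and there are $A_2(n-2)$ ways to fill the other rows. For each of these, $S$ is $i+i'$ plus a fixed even number. All ordered pairs $(i,i')$ together give $r^2U_0$, and those with $i=i'$ give $rU_1$. We subtract and halve.

{\bf Case $n$ odd:} Case (2) of Proposition \ref{chiral} gives $rB_j$ towers with $j'=j$, and these have $\delta=k-j$. In case (3), row $0$ consists of one label $(2,1)$ or three labels $(1)$. This gives $(r+\binom r3)A_2(n-3)$ towers, with $\delta=k$. Shifting row $0$ cyclically adds the odd number $w_0$ to $S$ mod $r$. So $S$ is uniform, and $2^\delta S$ has distribution $U_\delta$.

{\bf The correction $\Sigma$:} The three cases of Proposition \ref{split} contain $rn/8$, $r^2(n-2)/8$ and $r/n$ multipartitions, of defects $0$, $1$ and $1$. In each case the cell in the first nonempty row of the tower of $\theta$ may lie in any tree, so $S(\theta)$ is uniform. Each multipartition has weight $m^2/e$. Only those with $m=n=3$ were counted above, with weight $1/e$ and with $3x$ in place of $x$. This yields the four terms.
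\end{proof}

Together with \eqref{dictionary}, Theorems \ref{X} and \ref{Y} prove Theorem \ref{exact}. For $G(4,1,n)$ they give the following values, with $N_1$ found by subtraction.

\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
$n$&$N_1$&$N_\zeta$&$N_{\zeta^2}$&$N_{\sgn}$&$N_{\zeta\sgn}$&$N_{\zeta^2\sgn}$\\
\hline\hline
3&4&4&4&8&4&8\\ \hline
4&9&6&12&14&22&14\\ \hline
5&44&8&32&104&8&40\\ \hline
6&222&16&160&32&48&32\\ \hline
\end{tabular}
\end{center}

\subsection{Inequalities}

\begin{proposition}\label{size}
Let $\omega=\zeta^c\ne1$ have $p$-power order, and let $t=\ord(c)$. For large $n$,
\[
N^p_\omega(n)\asymp\#\{\la\in\Lambda^r_n:\delta(w(\la))\le t\}\asymp n^{(p-1)t}A_p(n-1).
\]
\end{proposition}

\begin{proof}
By \eqref{ordx}, the first quantity is at most $e$ times the second. Put $\Pi(w)=\prod_lP_l(w_l)$, so that $|\Lambda^r(w)|\le\Pi(w)$. Comparing $w^{(j)}$ with the digits of $n-1$ gives
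\[
\Pi(w^{(j)})\ll A_p(n-1)\,p^j\prod_{l<j}p^{-l}.
\]
The sum over $j$ is $O(A_p(n-1))$. An exchange from row $l+1$ to row $l$ multiplies $\Pi$ by $O(p^{l(p-1)})$, and these factors sum to $O(n^{p-1})$. So the second quantity is bounded by a constant times the third.

It remains to bound $N^p_\omega(n)$ from below. Take $j=1$ if $p=2$, $n$ is even and $t=0$. Otherwise take $j=0$. Let $L$ be the last nonzero position of $w^{(j)}$, so that $p^L\asymp n$. Make $t$ exchanges, from rows $L,L-1,\dots,L-t+1$ in turn. The resulting vector $w$ has defect $t$. The rows $l>j$ have $\gg n^{(p-1)t}A_p(n-1)$ fillings.

In row $j$, put the label $(w_j-1)$ in tree $0$ and the label $(1)$ in tree $1$, choosing right nodes if $j=1$. Then $S\equiv1\bmod p$, so $\ord(x)=t$. Also $m=1$, since a shift by a multiple of $d$ cannot carry tree $1$ to tree $0$.

For $p=2$ we also need $g_\la$ to be even. If $n$ is even, this is automatic by Proposition \ref{chiral}. If $n$ is odd, it can fail only in case (2) of that proposition. There row $j'$ has one or two cells among at least four nodes, and at least a third of its fillings make $g_\la$ even. Lemma \ref{galois} finishes the proof.
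\end{proof}

\begin{proof}[Proof of Theorem \ref{inequality}]
Here $D=r$. Let $n$ be odd. For odd $c$, Corollary \ref{unit} and Theorem \ref{Y} give $X(c)=A_2(n)/r$ and $Y(c)=A_2(n)/2r$. Each $U_t$ is a nondecreasing function of $\ord(c)$. The function $U_1$ increases strictly from $c=1$ to $c=2$, and it occurs in Theorem \ref{Y} with positive coefficient. This proves (1).

Let $n$ be even, and put $T=\frac1r\sum_{j=1}^kB_j$. Theorem \ref{Y} gives
\[
Y(c)=\begin{cases}T+\frac r2A_2(n-2)&\text{for $c$ odd,}\\ T+(\frac r2-1)A_2(n-2)&\text{for $c$ even.}\end{cases}
\]
Since $P_j(2)-3r2^{j-1}=\half r^24^j$, Corollary \ref{unit} gives $X(1)=2T+\frac r2A_2(n-2)$. Hence $N_\zeta=T$, and (2) follows.

Proposition \ref{size} gives $N_{\zeta^{2^t}}\asymp n^tA_2(n-1)$ for $2^t<r$. For $n$ even, $y$ odd forces $\delta=0$, so $N_{\zeta\sgn}\ll A_2(n-1)$. Finally, our formulas show that $\log N_\omega\ll(\log n)^2$ for $\omega\ne1$, whereas $\log|\Lambda^r_n|\gg\sqrt n$. This proves (3).
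\end{proof}

\section{Two Primes at Once}

For a prime $q$, put
\[
\kappa_q(\la)=\#\{s\ge1:|\core_{q^s}\la|\ge q^s+2\}.
\]

\begin{lemma}\label{necessary}
There is a constant $B$, depending only on $d$, with the following property. If $\pi$ lies under $\la$ and $\det\pi$ has nontrivial $q$-part, then $\kappa_q(\la)$ and all the weights of the $q$-core tower of $\la$ are at most $B$.
\end{lemma}

\begin{proof}
If $\ord_q(x)<\ord_q(d)$, then $\delta<\ord_q(d)$ by \eqref{ordx}. If $q=2$, $y$ is odd and $n$ is even, then $\delta\le1$ by Propositions \ref{chiral} and \ref{split}. In both cases apply Lemma \ref{weights} and (T2).

If $q=2$ and both $y$ and $n$ are odd, then $g_\la$ is odd. Cases (2) and (3) of Proposition \ref{chiral} give $w_l\le3$ and $\sum_{l<s}w_l2^l\le2^s+1$ for all $s\geq1$.
\end{proof}

In the next two subsections we fix distinct primes $p,q$, a constant $B$, and any $r\ge1$.

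\subsection{Multipartitions with Two Thin Towers}

\begin{proposition}\label{thin}
The number of $\la\in\Lambda^r_n$ whose $p$-core tower and $q$-core tower both have all weights at most $B$ is at most
\[
\exp\Big(O\Big((\log n)^2\,\frac{\log\log\log n}{\log\log n}\Big)\Big).
\]
\end{proposition}

\begin{proof}
By (T3), such a $\la$ is built by $O(\log n)$ bead moves whose lengths are powers of $p$. Draw each move as an arrow. The number of arrows entering a position minus the number leaving it is $1$ at an irregular bead of $\la$, $-1$ at an irregular vacancy, and $0$ elsewhere. Arrows increase the position, so they form no directed cycle. They therefore split into directed paths, which match the irregular vacancies with the irregular beads. Doing the same for $q$ gives a second matching.

The union of the two matchings is a disjoint union of cycles $\Gamma$, where a pair matched twice counts as a cycle. Let $n_\Gamma$ be the sum of the bead positions on $\Gamma$ minus the sum of the vacancy positions. Then $1\le n_\Gamma\le n$. The number $n_\Gamma$ is the total length of the $p$-arrows belonging to $\Gamma$, and also of the $q$-arrows. A sum of $i$ powers of $p$ has digit sum at most $i$. Hence
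\[
\sum_\Gamma\big(\nu_p(n_\Gamma)+\nu_q(n_\Gamma)\big)\ll\log n.
\]
By \eqref{stewart}, every integer $1\le N\le n$ satisfies
\[
\log N\ll\big(\nu_p(N)+\nu_q(N)\big)\frac{\log n\,\log\log\log n}{\log\log n}.
\]
So $\prod_\Gamma n_\Gamma$ obeys the bound in the proposition.

Now number the irregular positions. Record, for each of them, its component, whether it is a bead, and its two partners. Record also the length of each arrow and the path containing it. There are $O(\log n)$ items, each with $O(\log n)$ possible values, so there are $\exp(O(\log n\log\log n))$ records.

A record determines each $n_\Gamma$, and the difference of any two positions on the same cycle. A bead position on $\Gamma$ lies in $[0,n_\Gamma)$. So at most $\prod_\Gamma n_\Gamma$ multipartitions share a record.
\end{proof}

\subsection{The Longest Hook}

The next lemma is proved by Stewart's method \cite{Stewart}. We need the digits to lie in the upper half of the expansion.

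\begin{lemma}\label{digits}
Let $h=p^L$. The number of positions $i$ with $\sqrt h\le q^i<h$ at which the base $q$ digit of $h-1$ differs from $q-1$ tends to infinity with $L$.
\end{lemma}

\begin{proof}
Let $h-1$ have $M$ digits, so that $M\asymp L$. Suppose the digits in positions $\sigma'\le i<\sigma$ all equal $q-1$, where $1\le\sigma\le M$. Then $0\le Aq^\sigma-h\le q^{\sigma'}$ for some integer $1\le A\le q^{M-\sigma}$. So the left side of \eqref{baker} is at most $q^{\sigma'-M+1}$, and therefore
\[
M-\sigma'\ll(M-\sigma+1)\log M.
\]
Start from $\sigma=M$ and apply this to the successive runs of the digit $q-1$. For each fixed $i$ and large $L$, the $i$th digit from the top that differs from $q-1$ exists, and its position is $M-O((\log M)^i)$.
\end{proof}

\begin{proposition}\label{tophook}
Let $w$ be a weight vector of $n$ for the prime $p$, with all entries at most $B$. The number of $\la\in\Lambda^r(w)$ with $\kappa_q(\la)\le B$ is $o(|\Lambda^r(w)|)$ as $n\to\infty$, uniformly in $w$.
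\end{proposition}

\begin{proof}
Let $L$ be the last nonzero position of $w$, and put $h=p^L\asymp n$. Row $L$ has $rh$ nodes. So for all but a proportion $O(1/h)$ of the $\la\in\Lambda^r(w)$, row $L$ has a label $(1)$. By (T3), such a $\la$ is obtained by adding an $h$-hook to a multipartition $\alpha$ whose weight vector is $w$ with $w_L$ lowered by one. There are $O(|\Lambda^r(w)|/h)$ such $\alpha$. It suffices to show that, for each $\alpha$ and each component, only $o(h)$ of the added hooks give $\kappa_q(\la)\le B$.

By (T3), $\alpha$ has $O(L)$ irregular positions. Discard the $O(L)$ moves that begin or end at one of them. Every other move goes from $-1-b$ to $a$, where $a,b\ge0$ and $a+b=h-1$. Let $Q_0$ be the least power of $q$ with $Q_0\ge\sqrt h$. Discard also the $O(L\sqrt h)$ moves for which $a$ or $-1-b$ is congruent mod $Q_0$ to an irregular position. For the remaining moves, Lemma \ref{addhook} applies to every power $Q\ge Q_0$ of $q$.

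Let $i$ be one of the positions counted in Lemma \ref{digits}, and let $Q=q^{i+1}$. Suppose the $i$th digit of $a$ is $q-1$. Then $\bar a>\overline{h-1}$, so $\bar a+\bar b=Q+\overline{h-1}$. For large $L$ we have $\overline{h-1}\ge1$, because $\ord_q(p^L-1)\ll\log L$. Hence $|\core_Q\la|\ge Q+2$.

So if $\kappa_q(\la)\le B$, then $a$ has the digit $q-1$ in at most $B$ of these positions. Let $q^M$ be the least power of $q$ with $q^M\ge h$. The digits of a uniformly random $a<q^M$ are independent, and the number of positions tends to infinity. So there are $o(q^M)=o(h)$ such $a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{asymp}]
Let $\omega\neq1$ have $p$-power order. We claim that the $\la$ contributing to $N^p_\omega(n)$ lie in a union of families of total size $O(N^p_\omega(n))$. Each family is either a set $\Lambda^r(w)$, or the set of all $(\theta,\theta)$ with $\theta\in\Lambda^{r/2}(w)$, and in both cases $w$ has bounded entries.

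For $\omega=\zeta^c$, the claim is Proposition \ref{size}. For $\omega=\zeta^c\sgn$ and $n>4$, each term in the proof of Theorem \ref{Y} belongs to one such family. The term is either zero or bounded below by a constant times the size of the family. We keep the families whose term is nonzero. This proves the claim.

Let $q\ne p$ be a prime dividing $2d$. Note that $\kappa_q(\theta,\theta)\ge\kappa_q(\theta)$. By Lemma \ref{necessary} and Proposition \ref{tophook}, only $o(N^p_\omega(n))$ of the representations counted by $N^p_\omega(n)$ have a determinant with nontrivial $q$-part. This proves (1), and also the last assertion of (2). The first assertion of (2) follows from Lemma \ref{necessary} and Proposition \ref{thin}.
\end{proof}

Taking $r=1$ in Propositions \ref{thin} and \ref{tophook} also bounds the number of irreducible characters of $S_n$ of degree prime to $pq$. In particular, they form a vanishing proportion of those of degree prime to $p$. The existence of such characters is studied in \cite{GSV}.

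\subsection{Formulas of Finite Rank}

The following is a weakening of the notion of a regular sequence \cite{AS}.

\begin{defn}\label{rank}
A function $F(n)$ has \emph{finite rank in base $\beta$} if there is a $K$ such that, for every $L\ge2$, the functions
\[
z\mapsto F(t+\beta^Lz)\quad(z\ge1),\qquad\text{for }0\le t<\beta^L,
\]
span a space of dimension at most $K$.
\end{defn}

A product over the digits, such as $A_p(n)$, satisfies this with $K=1$. For $\omega\neq1$, the function $N^p_\omega$ has finite rank in base $p$. To see this, we may ignore $t\le2$. In Theorem \ref{Y}, the value at $t+2^Lz$ is then $A_2(2^Lz)$ times a factor independent of $z$. In Theorem \ref{X}, cut each weight vector before row $L$. The contribution of the rows $l\ge L$ depends on the earlier rows only through the amount carried into row $L$, the number of carries so far, and $\min(L-j,\ord(d))$. These take boundedly many values.

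\begin{proof}[Proof of Theorem \ref{nogo}]
Suppose $N_\omega$ has finite rank in a prime base $\beta$, with bound $K$. Name the primes $2$ and $\ell$ as $p$ and $q$, in such a way that $q\ne\beta$.

{\bf Step 1: Two comparisons.} Let $n\equiv-1\bmod4\ell$. Call $\la$ \emph{admissible} if $|\core_Q\la|<Q$ for every $Q\ge3$ that is a power of $p$ or of $q$.

Suppose $\pi$ lies under $\la$ and $\det\pi=\omega$. By \eqref{ordx}, the weights of the $\ell$-core tower of $\la$ are the base $\ell$ digits of $n$. By Proposition \ref{chiral}, the weights of its $2$-core tower are either the binary digits of $n$, or $(3,0,n_2,n_3,\dots)$. So $\la$ is admissible, and $N_\omega(n)$ is at most $e$ times the number of admissible $\la$.

Conversely, suppose $m(\la)=1$ and $f_\la$ is prime to $2\ell$. Since $\det(\pi\otimes\eta)=\eta^{f_\la}\det\pi$, some twist of $\pi$ by a multiplicative character has determinant $\omega$. So $N_\omega(n)$ is at least $1/2r$ times the number of these $\la$.

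{\bf Step 2: A linear relation.} Put $k_L=2(q-1)(\beta-1)\beta^{L-1}$. Let $H_L$ be the set of powers $h=p^k$ with $k_L\mid k$ and $k>L$. These all have the same residue mod $\beta^L$, namely $0$ or $1$. Since $q\ne\beta$, the number $v=\ord_q(p^{k_L}-1)$ does not depend on $L$. We have $v\ge1$, and $v\ge3$ if $q=2$. Hence $H_L$ is dense in the $q$-adic group $1+q^v\Z_q$.

Fix a set $T$ of $K+1$ positive integers $t$ with $t\equiv-2\bmod q^v$ and $t\equiv-1\bmod p^2$. Then fix $L\ge2$ with $\beta^L>1+\max T$. For $h\in H_L$ and $t\in T$ we have $h+t\equiv-1\bmod4\ell$. By finite rank, there are constants $c_t$, not all zero, with
\begin{equation}\label{relation}
\sum_{t\in T}c_tN_\omega(h+t)=0\qquad\text{for all }h\in H_L.
\end{equation}

Let $t$ be least with $c_t\ne0$. Let $E$ be large. By density we may choose a large $h\in H_L$ with $h+t\equiv-1\bmod q^E$. Write $h_i$ for the base $q$ digits of $h-1$, and put $G=\prod_{i\ge E}(h_i+1)$. We will show that
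\[
N_\omega(h+t)\gg q^EG,\qquad N_\omega(h+t')\ll G\quad(t'\in T,\ t'>t),
\]
with constants independent of $E$ and $h$. This contradicts \eqref{relation}.

{\bf Step 3: The lower bound.} Take $\la=((t),(h-a,1^a),\emptyset,\dots,\emptyset)$. Then $m(\la)=1$ and $f_\la=\binom{h+t}t\binom{h-1}a$. By Lucas's theorem, both factors are prime to $p$, and the first is prime to $q$. The second is prime to $q$ for $\prod_i(h_i+1)$ values of $a$. Since $h-1\equiv-t-2\bmod q^E$, all but $O(1)$ of the digits $h_0,\dots,h_{E-1}$ equal $q-1$. So there are $\gg q^EG$ such $a$.

{\bf Step 4: The upper bound.} Let $\la$ be admissible of size $h+t'$. Then $\alpha=\core_h\la$ has size $t'$, and $\la$ is obtained from $\alpha$ by adding one $h$-hook. There are $O(1)$ choices for $\alpha$ and for the component. The irregular positions of $\alpha$ lie in $I=[-t',t'-1]$. Apart from $O(1)$ moves, the bead goes from $-1-b$ to $a$, where $a,b>t'$ and $a+b=h-1$.

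Call $s$ \emph{clear} if neither $a$ nor $b$ is congruent mod $q^s$ to an element of $I$. All large $s$ are clear. If $s\ge E$ is clear and $Q=q^s$, then Lemma \ref{addhook} and admissibility give
\begin{equation}\label{clear}
t'+\bar a+\bar b+1<Q.
\end{equation}
For $s=E$ we have $\bar a+\bar b\ge\overline{h-1}=Q-t-2$, which violates \eqref{clear}. So the largest integer $\sigma$ that is not clear satisfies $\sigma\ge E$.

By \eqref{clear}, the base $q$ addition $a+b=h-1$ has no carry into any position beyond $\sigma$. By symmetry, suppose that $a$ is congruent mod $q^\sigma$ to an element of $I$. Write $a_i$ for its digits. Then:
\begin{itemize}
\item $a\bmod q^E$ takes one of $O(1)$ values;
\item the digits $a_i$ with $E\le i<\sigma$ are all $0$, or all $q-1$;
\item $a_i\le h_i$ for $i>\sigma$, and $a\bmod q^{\sigma+1}\le(h-1)\bmod q^{\sigma+1}$.
\end{itemize}
In particular $a_\sigma\le h_\sigma$. Put $a^*=\lfloor a/q^E\rfloor$ and $h^*=\lfloor(h-1)/q^E\rfloor$. If the middle digits are all $0$, or there are none, then $a^*$ is digitwise at most $h^*$. Suppose they are all $q-1$. If $a_\sigma<h_\sigma$, then $a^*+1$ is digitwise at most $h^*$. If $a_\sigma=h_\sigma$, then the last inequality above forces $h_i=q-1$ for $E\le i<\sigma$, and again $a^*$ is digitwise at most $h^*$.

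Exactly $G$ nonnegative integers are digitwise at most $h^*$. So there are $O(G)$ choices for $a$, as required.
\end{proof}

\end{document}
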